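# Packing balls into a ball with optimal worst-case density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any family of balls in $\mathbb R^3$ whose total volume is at most one quarter of the volume of a spherical container can be packed into that container. The constant is best possible, and the proof needs no computer assistance. The main tool is an extension of the Meir–Moser packing theorem from boxes to arbitrary compact containers. The same method improves the best known bounds in the Soifer–Novotný packing conjecture and in L. Fejes Tóth's covering conjecture.

## 1. Introduction

A *packing* is an arrangement with pairwise disjoint interiors. The *critical density* of a packing problem is the largest $\delta$ such that every family of pieces with total volume at most $\delta$ times that of the container can be packed.

### Known results

For cubes in a $d$-dimensional cube, the critical density is $2^{1-d}$ (Moon and Moser [10], Meir and Moser [9]). Fekete, Keldenich and Scheffer [3] proved that it is $1/2$ for disks in a disk, by a long analysis supported by interval arithmetic. It is also known for disks in a square [4] and for squares in a disk [2]. The authors of [2] list dimension three and higher as an open direction. To my knowledge, no critical density for Euclidean balls in a ball has been determined in any dimension above two; see the survey [1].

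Two conjectures concern arbitrary planar convex bodies $K$ (see [1]).

* Soifer and Novotný conjectured that positive homothets of $K$ with total area at most $|K|/2$ can always be packed into $K$ by translations. The best known constant is $1/4$, due to Januszewski [7].
* L. Fejes Tóth conjectured that positive homothets with total area at least $3|K|$ can always be translated to cover $K$. The best known constant is $6.5$, due to Januszewski [6].

### New results

**Theorem 1.** *Every finite or countable family of balls in $\mathbb R^3$ with radii satisfying $\sum r_i^3\le 1/4$ can be packed into the unit ball.*

Two balls of radius greater than $1/2$ do not fit, so **the critical density for balls in a ball is exactly $1/4$**.

The proof places the large balls along the boundary, as in [3]. The remaining region is irregular and need not be connected. We fill it using the following theorem.

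**Theorem 2.** *Let $K\subset\mathbb R^d$ be a convex body contained in a parallelepiped of volume $V$. Let $F$ be any nonempty compact set, and let $s_1\ge s_2\ge\dots>0$. If*
$$V\sum_{i\ge2}s_i^d\le |F|,$$
*then translates of $s_1K,s_2K,\dots$ can be packed into $F+s_1K$.*

For a given container, take $F$ to be the set of feasible positions of the largest piece. Only the volume of $F$ matters, not its shape. When $K$ is a cube and $F$ is a box, this is the theorem of Meir and Moser [9].

**Theorem 3.** *Let $K$ be a planar convex body, and let $s_i>0$.*

1. *If $\sum s_i^2\le 1/3$, then translates of the $s_iK$ can be packed into $K$. If $K$ is centrally symmetric, $\sum s_i^2\le 3/7$ suffices.*
2. *If $\sum s_i^2\ge 6$, then translates of the $s_iK$ can cover $K$.*

By compactness and a diagonal argument, it suffices to prove the packing statements for finite families.

## 2. Proof of Theorem 2

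We pack in layers, as in [9, 10]. For equal pieces, one could average over the position of a grid. The following argument replaces that averaging when the pieces are unequal.

After a linear change of coordinates, $K$ lies in an axis-parallel unit cube and $V=1$. The case of one piece is trivial. By shrinking $s_2,\dots,s_n$ slightly and passing to a limit, we may assume strict inequality.

Call a packing by bodies $x_i+s_iK$ *admissible* if $x_i\in F+(s_1-s_i)K$ for every $i$. By convexity, an admissible packing lies in $F+s_1K$. We prove by induction on $d$ that
$$\sum_{i=2}^n s_i^d<|F|\quad\Longrightarrow\quad\text{an admissible packing exists.}$$
For $d=0$, space is a point of measure one. The hypothesis then forces $n=1$, and there is nothing to prove.

Let $d\ge1$, and call the last coordinate *height*. The statement is invariant under translations of $K$, so assume that the origin is a highest point of $K$. In particular, $tK\subset t'K$ for $0\le t\le t'$.

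Let $T_j$ be the infimum of the heights below which the first $j$ pieces have an admissible packing. Set $T_j=\infty$ if they have none, and $T_0=-\infty$. Suppose for a contradiction that $T_n=\infty$.

Fix $y\in\mathbb R$, and let $F_y$ be the slice of $F$ at height $y$. Define two indices:

* $q$ is the least index with $T_q>y$;
* $p$ is the largest index in $\{1,\dots,q\}$ with $T_{p-1}<y-s_p$.

We claim that
$$|F_y|_{d-1}\le\sum_{j=p+1}^q s_j^{d-1}. \tag{1}$$
If not, apply the induction hypothesis to $F_y$, the horizontal projection of $K$, and the sizes $s_p,\dots,s_q$. Lifting the resulting positions gives points
$$x_j\in F_y+(s_p-s_j)K\subset F+(s_1-s_j)K\qquad(p\le j\le q)$$
for which the bodies $x_j+s_jK$ have disjoint interiors. These bodies lie in $F_y+s_pK$, hence between heights $y-s_p$ and $y$. The first $p-1$ pieces can be packed admissibly below height $y-s_p$. Thus $T_q\le y$, contrary to the choice of $q$. This proves (1).

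For $p<j\le q$, the choices of $q$ and $p$ give $T_{j-1}\le y\le T_{j-1}+s_j$. Therefore
$$|F_y|_{d-1}\le\sum_{j=2}^n s_j^{d-1}\,\mathbf 1\{T_{j-1}\le y\le T_{j-1}+s_j\}.$$
Integrating over $y$ gives $|F|\le\sum_{j\ge2}s_j^d$, a contradiction. ∎

## 3. Placing the large balls

In Sections 3 and 4, let $r_1\ge\dots\ge r_n>0$, put $w_i=4r_i^3$, and assume $\sum w_i\le1$. Then $r_1<0.63$ and, by convexity, $r_1+r_2\le1$. Call a ball *large* if its radius is at least $1/5$, and let $N$ be the number of large balls.

**Proposition 4.** *The large balls can be packed into the unit ball so that each touches the unit sphere, and each except the first touches an earlier ball.*

### 3.1. Reformulation on the sphere

Give ball $i$ the center $x_i=(1-r_i)u_i$, where $u_i\in S^2$. Put
$$a_i=\frac{r_i}{1-r_i}\in[\tfrac14,\,1.71].$$
If $\varphi$ is the angle between $u_i$ and $u_j$, then
$$|x_i-x_j|^2=(r_i-r_j)^2+4(1-r_i)(1-r_j)\sin^2(\varphi/2).$$
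So the two balls have disjoint interiors exactly when $\sin^2(\varphi/2)\ge a_ia_j$, and they touch when equality holds.

Let $\sigma$ be area on $S^2$, normalized to total mass one. Write $C(u,x)$ for the open cap with center $u$ and area $x$. Its angular radius is
$$\theta(x)=2\arcsin\sqrt x.$$
Once $u_1,\dots,u_{k-1}$ are chosen, the forbidden set for $u_k$ is
$$U_k=\bigcup_{i<k}C(u_i,a_ia_k).$$

Choose $u_1$ arbitrarily. Since $a_1a_2\le1$, we can choose $u_2$ so that balls 1 and 2 touch. From now on assume $N\ge3$.

We have $w_i=w(a_i)$, where $w(a)=4a^3/(1+a)^3$. The derivative $w'(a)=12a^2/(1+a)^4$ increases on $[0,1]$ and decreases afterwards. We use two bounds:
$$w(a)\ge0.512\,a^2\qquad(\tfrac14\le a\le\tfrac45), \tag{2}$$
$$w(a)\ge0.7a-0.211\qquad(0\le a\le1.71). \tag{3}$$
For (2), the function $4a/(1+a)^3$ is unimodal, so it suffices to check the endpoints. For (3), the only interior local minimum of $w(a)-0.7a$ is $-0.2107\ldots$, at $a=0.6889\ldots$, and both endpoint values exceed $-0.2$.

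Put
$$m=\frac{a_1+a_2}{2},\qquad z=a_3,\qquad W_3=w_1+w_2+w_3.$$
From (3), $W_3\le1$ and $z\le m$, we obtain
$$2m+z\le\tfrac73,\qquad z\le\tfrac79,\qquad a_2a_3\le mz\le(\tfrac79)^2,\qquad a_1z<1. \tag{4}$$

### 3.2. The placement rule

A *corner* of $U_k$ is a point outside $U_k$ that lies on the boundary circles of two of its caps. A ball placed at a corner touches two earlier balls.

**Lemma 5.** *Let $3\le k\le N$. If $k\ge4$, assume that balls 2 and 3 touch. If $U_k\ne S^2$, then $U_k$ has a corner, except when $k=3$, $z<2/5$, and its two caps have disjoint closures.*

*Proof.* We first show that a corner exists whenever two of the closed caps meet. Suppose there is no corner. Then, on each boundary circle, the points outside $U_k$ form a set that is both open and closed. So each circle lies entirely inside or entirely outside $U_k$.

In the latter case, call the cap *isolated*. No other closed cap meets its boundary circle. Since no cap contains the center of another, the closure of an isolated cap is disjoint from all other closed caps.

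The union of the non-isolated caps is therefore a nonempty proper open subset of $S^2$. It has a boundary point. This point lies outside $U_k$ and on the circle of a non-isolated cap, a contradiction.

Now suppose that balls $i,j<k$ touch but their closed caps are disjoint. Put $a=a_k$ and $p=\sqrt{a_ia_j}$. Then
$$\arcsin\sqrt{a_ia}+\arcsin\sqrt{a_ja}<\arcsin p.$$
Taking cosines gives
$$\sqrt{1-p^2}<\sqrt{(1-a_ia)(1-a_ja)}-ap\le1-2ap.$$
For $a\ge1/4$ this forces $p>4/5$, and for $a\ge2/5$ it forces $p>40/41$.

If $k\ge4$, the pair $(2,3)$ has $p\le7/9$ by (4). If $k=3$ and $z\ge2/5$, the pair $(1,2)$ has $p\le m\le29/30$. In both cases, two closed caps meet. ∎

**Rule.** For $k=3,\dots,N$, as long as $U_k\ne S^2$, choose $u_k$ to be a corner of $U_k$. In the exceptional case of Lemma 5, choose $u_3$ on the boundary of the second cap instead.

Under this rule, ball 3 always touches ball 2. It remains to show that $U_k$ never covers the sphere.

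### 3.3. Growth of the forbidden set

Put $c(a)=(4-a^2)/9$.

**Lemma 6.** *If $3\le k<N$ and $u_k$ is a corner of $U_k$, then*
$$\sigma(U_{k+1})\le\sigma(U_k)+c(a_k)\,a_ka_{k+1}.$$
*For the exceptional placement of $u_3$, the same holds with $z^2/6$ added to the right-hand side.*

*Proof.* Write $a=a_k$, $\vartheta=\theta(a^2)$ and $C=C(u_k,a_ka_{k+1})$. Since $U_{k+1}\subset U_k\cup C$, it suffices to bound the fraction of $C$ outside $U_k$.

Let ball $k$ touch the earlier balls $i$ and $j$. In the spherical triangle $u_iu_ju_k$, the side $u_iu_j$ has length at least $\theta(a_ia_j)$, so it is a longest side. Hence the angle at $u_k$ is at least $\pi/3$. (If the triangle is degenerate, this angle is $\pi$.)

The cap $C(u_i,a_ia)$ contains the open cap of radius $\vartheta$ whose center is on the arc $u_ku_i$ and whose boundary passes through $u_k$. Consider a point at distance $\rho\in(0,\vartheta)$ from $u_k$, in a direction making angle $\phi$ with that arc. By the cosine rule, it lies in this smaller cap exactly when
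$$\cos\phi>\tan(\rho/2)\cot\vartheta.$$

Put $\tau=\sin(\rho/2)/a\le1$ and $\xi=\tau(1-a^2)$. If $\vartheta\ge\pi/2$, the right-hand side above is nonpositive. Otherwise it is at most
$$\tau\,\frac{1-2a^2}{2(1-a^2)}\le\frac\xi2.$$
Also $\arcsin(\xi/2)\le\pi\xi/6$. Thus, on the circle of radius $\rho$ about $u_k$, each of the two neighboring caps covers an arc of angle $\pi-\pi\xi/3$ centered on its own direction.

These two directions differ by at least $\pi/3$. The arcs therefore cover a total angle of at least $4\pi/3-\pi\xi/3$, leaving an uncovered fraction of at most $1/3+\xi/6$.

On $C$, the quantity $\sin^2(\rho/2)$ is uniformly distributed in $[0,a_ka_{k+1}]$. So the mean of $\tau$ is at most $2/3$, and the uncovered fraction of $C$ is at most
$$\frac13+\frac{1-a^2}{9}=c(a).$$
With only one neighbor, this bound increases by $1/6$. That adds at most $a_3a_4/6\le z^2/6$ to the area. ∎

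### 3.4. Proof of Proposition 4

Suppose the rule stops because $U_k=S^2$, where $3\le k\le N$.

Put $R(a)=a^2c(a)$. Since $c$ is decreasing,
$$c(a_i)a_ia_{i+1}\le\tfrac12\bigl(R(a_i)+R(a_{i+1})\bigr).$$
For $3\le i\le N$, (2) and (4) give $R(a_i)\le\frac7{16}a_i^2\le\frac67w_i$.

Let $\varepsilon=z^2/6$ if the exceptional placement was used, and $\varepsilon=0$ otherwise. Summing Lemma 6 gives
$$1\le\sigma(U_3)+\varepsilon+\tfrac12R(z)-\tfrac12R(a_k)+\tfrac67(1-W_3).$$
This also holds when $k=3$. We have $\frac12R(z)\le\frac{z^2}6+\frac1{72}$ and $\frac12R(a_k)\ge\frac12R(\frac14)=\frac7{512}$. Hence
$$E:=\sigma(U_3)+\varepsilon+\frac{z^2}6-\frac67W_3\ \ge\ \frac17+\frac7{512}-\frac1{72}\ >\ 0.142. \tag{5}$$
We now show that $E<0.142$.

**Case 1: $1/4\le z<2/5$.** Here $0.1024\le z/(1+z)^4\le27/256$, so
$$1.2z\le w'(z)\le1.3z.$$
Also $w'(1.71)>0.6$. Since $w'$ is unimodal, the function $a\mapsto az-\frac67w(a)$ decreases on $[z,1.71]$.

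Using $\sigma(U_3)\le(a_1+a_2)z$ and $\varepsilon\le z^2/6$, we obtain
$$E\le\tfrac73z^2-\tfrac{18}7w(z).$$
The right-hand side is increasing, because $w'(z)\le1.3z$. At $z=2/5$ it is less than $0.134$.

**Case 2: $2/5\le z\le7/9$.** Now $\varepsilon=0$ and $m\le29/30$. Let $\theta_i=\theta(a_iz)$ for $i=1,2$.

The first cap of $U_3$ contains a cap congruent to the second, centered on the arc $u_1u_2$ at distance $\theta_1-\theta_2$ from $u_1$. A rotation through the angle
$$\psi=\theta(a_1a_2)-\theta_1+\theta_2$$
takes this cap to the second one. Every circle about the rotation axis meets a cap in an arc, possibly empty or full. So the rotated cap contains at most $\psi/(2\pi)$ of new area, and
$$\sigma(U_3)\le a_1z+\frac{\psi}{2\pi}.$$

Since $\theta'(x)=1/\sqrt{x(1-x)}\ge2$, we have $\theta_1-\theta_2\ge2(a_1-a_2)z$. Moreover, $\theta(a_1a_2)\le2\arcsin m$ and $(a_1-a_2)/2\le m-z$. Therefore
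$$\sigma(U_3)\le mz+\Bigl(1-\frac2\pi\Bigr)(m-z)z+\frac{\arcsin m}{\pi}.$$
Using $1-2/\pi<0.364$ and (3), we get
$$E\le G(m,z):=1.364\,mz-0.197z^2+\frac{\arcsin m}{\pi}-0.6(2m+z)+0.543.$$

The function $G$ is convex in $m$, and $z\le m\le7/6-z/2$ by (4). It suffices to check these two endpoints.

* Let $m=z$. The function $G(z,z)$ is convex. Its values at $z=2/5$ and $z=7/9$ are less than $0.141$ and $0.133$, respectively.
* Let $m=7/6-z/2$. Then $\pi^{-1}\arcsin m\le0.56-0.355z$. This follows by convexity from $\pi^{-1}\arcsin(29/30)<0.4177$ and $\pi^{-1}\arcsin(7/9)<0.2837$. Consequently,
$$G\le1.237z-0.879z^2-0.297\le\frac{1.237^2}{4\cdot0.879}-0.297<0.139.$$

Both cases contradict (5), so the rule places every large ball. ∎

## 4. Placing the small balls

Place the large balls as in Proposition 4. If $N=n$, we are done. Otherwise put $s=r_{N+1}<1/5$. In this section, $\operatorname{vol}$ denotes volume divided by $4\pi/3$.

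Let $D$ be the closed ball of radius $1-s$ about the origin. Let $G_i$ be the open ball of radius $r_i+s$ about $x_i$. The feasible centers for ball $N+1$ form the compact set
$$F=D\setminus\bigcup_{i\le N}G_i.$$
We bound $\operatorname{vol}F$ from below and then apply Theorem 2.

Two balls with radii $\alpha,\beta$ and center distance $h\in[|\alpha-\beta|,\alpha+\beta]$ intersect in normalized volume
$$\frac{(\alpha+\beta-h)^2\bigl(h^2+2h(\alpha+\beta)-3(\alpha-\beta)^2\bigr)}{16h}. \tag{6}$$
With $r=r_i\ge1/5$, this gives
$$\operatorname{vol}(G_i\cap D)=r^3+3r^2s-\frac{3r^2s^2}{1-r}\le r^3+3r^2s-\frac{15}4r^2s^2. \tag{7}$$

The tangencies in Proposition 4 force these sets to overlap.

**Lemma 7.** *If balls $j<i\le N$ touch and $r=r_i$, then*
$$\operatorname{vol}(G_i\cap G_j\cap D)\ge\tfrac14s^2(3r+2s).$$

*Proof.* **Reduction to equal radii.** Let $q$ be the unit vector from $x_i$ towards $x_j$. Since $r_j\ge r$, the set $G_j$ contains the open ball $G(q)$ of radius $r+s$ about $x_i+2rq$. Also $|x_i+2rq|\le1-r$, because the ball of radius $r$ about this point lies in ball $j$.

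On each sphere centered at $x_i$, the sets $D$ and $G(q)$ cut out caps in the directions $-x_i$ and $q$. The area of the intersection of two caps does not increase as their centers move apart. We may therefore turn $q$ away from $-x_i$ until $|x_i+2rq|=1-r$, without increasing $\operatorname{vol}(G_i\cap G(q)\cap D)$.

By (6), the lens $\Lambda=G_i\cap G(q)$ has volume $\frac12s^2(3r+2s)$. It suffices to show that at least half of it lies in $D$.

**Coordinates.** The center $p=x_i+rq$ of the lens is orthogonal to $q$. Its length is $P=\sqrt{1-2r}$, which is positive because $8r^3+4s^3\le1$. Put
$$e=p/P,\qquad b=s^2+2(r-s),\qquad \Delta=2(rs-r+s).$$
Then $b\ge s^2$ and $\Delta\le2s^2$. For a unit vector $v$ and $\ell>0$,
$$p+\ell v\in\Lambda\iff|v\cdot q|<\zeta:=\frac{b+\Delta-\ell^2}{2r\ell},$$
$$p+\ell v\in D\iff v\cdot e\le\kappa:=\frac{b-\ell^2}{2P\ell}.$$

We compare $\Lambda\cap D$ with the half-lens $\Lambda^-$ on which $v\cdot e\le0$. If $r\ge1/4$, then $\Delta\le0$, so $\kappa\ge0$ throughout $\Lambda$ and $\Lambda^-\subset D$. Assume therefore that $r<1/4$, so $P^2>1/2$.

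**Volume gained.** For $\ell<s$, the whole sphere of radius $\ell$ about $p$ lies in $\Lambda$. A fraction $\frac12\min(1,\kappa)$ of it lies in $D\setminus\Lambda^-$. Since
$$\min(1,\kappa)\ge\frac{s^2-\ell^2}{2P\ell}-\Bigl(\frac{s^2}{2P\ell}-1\Bigr)_+,$$
integration against $\frac32\ell^2\,d\ell$ gives
$$\operatorname{vol}\bigl((\Lambda\cap D)\setminus\Lambda^-\bigr)\ge\frac{3s^4}{16P}-\frac{s^6}{32P^3}\ge0.185\,\frac{s^4}{P}.$$

**Volume lost.** Points of $\Lambda^-\setminus D$ satisfy
$$b<\ell^2<b+\Delta,\qquad |v\cdot q|<\zeta,\qquad \kappa<v\cdot e\le0.$$
If $\Delta\le0$, there are none. Otherwise, for each such $\ell$, these directions have normalized area at most $\frac12\zeta|\kappa|$.

To see this, take $v$ uniformly on $S^2$. Then $|v\cdot e|$ is uniform on $[0,1]$. The conditional probability of $|v\cdot q|<\zeta$, given $|v\cdot e|$, is nondecreasing and has mean at most $\zeta$. Its mean over any initial subinterval is therefore also at most $\zeta$.

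Substituting $y=\ell^2-b$, and using $r\ge s$, $b\ge s^2$ and $\Delta\le2s^2$, we obtain
$$\begin{aligned}
\operatorname{vol}(\Lambda^-\setminus D)
&\le\frac3{8Pr}\int_0^\Delta\frac{y(\Delta-y)}{2\sqrt{b+y}}\,dy\\
&\le\frac3{8Ps}\int_0^{2s^2}\frac{y(2s^2-y)}{2\sqrt{s^2+y}}\,dy
=\frac{7-3\sqrt3}{10}\cdot\frac{s^4}{P}<0.181\,\frac{s^4}{P}.
\end{aligned}$$
The gain exceeds the loss. ∎

### Proof of Theorem 1

Put $\eta=1/5-s>0$ and $\nu=0.5165+\eta$.

Let $2\le i\le N$, $r=r_i$ and $x=s/r\le1$. By (7) and Lemma 7, the part of $G_i\cap D$ outside the earlier sets $G_j$ has volume at most
$$r^3\Bigl(1+\frac94x-\frac34x^2-\frac12x^3+\frac{15}4\eta x\Bigr).$$
The maximum of $\frac94x-\frac34x^2-\frac12x^3$ on $[0,1]$ is attained at $x=(\sqrt7-1)/2$ and is less than $1.066$. So this volume is at most
$$(2.066+4\eta)r^3=\nu w_i.$$

For the first large ball, if there is one, (7) and $s\le1/5$ give
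$$\operatorname{vol}(G_1\cap D)\le r_1^3+0.45r_1^2\le\nu w_1+0.0119.$$
Here we used
$$\max_{r\ge0}\,(0.45r^2-1.066r^3)=\frac{0.0135}{1.066^2}<0.0119.$$

Let $W'=\sum_{i\ge N+2}w_i$, so that $\sum_{i\le N}w_i\le1-4s^3-W'$. Summing the estimates gives, also when $N=0$,
$$\operatorname{vol}F\ge(1-s)^3-\nu(1-4s^3)-0.0119+\nu W'.$$
Tangent lines at $s=1/5$ give
$$(1-s)^3\ge0.512+1.92\eta,\qquad 1-4s^3\le0.968+0.48\eta.$$
Hence
$$\nu(1-4s^3)\le0.5165\,(0.968+0.48\eta)+\eta\le0.5+1.25\eta,$$
and therefore
$$\operatorname{vol}F\ge0.0001+\nu W'>\frac3{2\pi}W'.$$

Thus $F$ is nonempty, and its Lebesgue measure satisfies
$$|F|>2W'=8\sum_{i\ge N+2}r_i^3.$$
The unit ball $B$ lies in a cube of volume $8$. By Theorem 2, balls $N+1,\dots,n$ can be packed into $F+sB$. This set lies in $B$ and avoids the interiors of the large balls. ∎

## 5. Planar convex bodies

We use two classical facts.

* Every planar convex body $K$ contains a rectangle of area at least $|K|/2$ and lies in a rectangle of area at most $2|K|$ (see [8]).
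* If $K$ is centrally symmetric, it lies in a parallelogram of area at most $\frac43|K|$ (Petty [11]).

**Proof of Theorem 3(1).** Suppose $K$ lies in a parallelogram of area $\lambda|K|$, and order the sizes decreasingly. Theorem 2 with $F=(1-s_1)K$ gives a packing into $K$ whenever $s_1\le1$ and
$$\sum s_i^2\le s_1^2+\frac{(1-s_1)^2}{\lambda}.$$
The right-hand side is at least $1/(1+\lambda)$. Take $\lambda=2$ in general and $\lambda=4/3$ in the symmetric case. ∎

For the covering statement we need the dual of Theorem 2. It extends the cube covering theorem of [9] to arbitrary sets.

**Proposition 8.** *Let $\Omega\subset\mathbb R^d$ be compact, let $Q=[0,1]^d$, and let $s_0\ge s_1\ge\dots\ge s_n>0$, where $n\ge0$. If translates of $s_1Q,\dots,s_nQ$ cannot cover $\Omega$, then*
$$\sum_{j=0}^ns_j^d\le|\Omega+s_0Q|.$$

*Proof.* We use induction on $d$. For $d=0$, the hypothesis forces $\Omega\ne\emptyset$ and $n=0$, so both sides equal one.

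Let $d\ge1$. For $0\le j\le n$, let $T_j$ be the supremum of those $y$ for which cubes $1,\dots,j$ can cover the part of $\Omega$ at height at most $y$. Each $T_j$ is finite.

Fix $y$. Let $\Omega_y$ be the horizontal projection of the part of $\Omega$ between heights $y$ and $y+s_0$. Put
$$J=\{j:T_j-s_j<y<T_j\}.$$
Suppose $J$ is nonempty, with least element $p$ and greatest element $q$.

The bases of cubes $p+1,\dots,q$ cannot cover $\Omega_y$. Otherwise, we could cover $\Omega$ up to height $y$ with the first $p$ cubes and stand the others at height $y$. That would give $T_q\ge y+s_q$, contrary to $q\in J$.

By induction,
$$\sum_{j\in J}s_j^{d-1}\le s_0^{d-1}+\sum_{j=p+1}^qs_j^{d-1}\le\bigl|\Omega_y+s_0[0,1]^{d-1}\bigr|.$$
The last set is the slice of $\Omega+s_0Q$ at height $y+s_0$. Integrating over $y$ proves the claim. ∎

**Proof of Theorem 3(2).** Let $P\subset K$ be a rectangle with $|P|\ge|K|/2$. Suppose a finite family with largest ratio $s$ cannot cover $K$. Then $s<1$, and the corresponding copies of $P$ cannot cover $K$ either.

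Apply Proposition 8, after an affine map, with $s_0=s$. This gives
$$|P|\Bigl(s^2+\sum s_i^2\Bigr)\le|K+sP|=|K|+2sA(K,P)+s^2|P|,$$
where $A$ denotes mixed area. By monotonicity, $A(K,P)\le|K|$. Hence
$$\sum s_i^2\le2+4s<6.$$
If an infinite family cannot cover $K$, this bound applies to all its finite subfamilies. Its sum of squares is then finite, so it has a largest ratio $s<1$ and satisfies the same bound. ∎

## 6. Higher dimensions

The critical density for balls in a ball is now known to equal $2^{1-d}$ for $d\le3$. Unlike the formula for cubes, this one fails in high dimensions.

If three balls of radius $r$ fit in the unit ball, their centers satisfy
$$12r^2\le\sum_{i<j}|x_i-x_j|^2\le9(1-r)^2,$$
so $r\le2\sqrt3-3$. The critical density is therefore at most $3(2\sqrt3-3)^d$, which is less than $2^{1-d}$ for every $d\ge6$.

I conjecture that $2^{1-d}$ is correct for $d=4$ and $d=5$. These two cases are not settled here. Neither are the sharp constants in the two planar conjectures; see [1, 5] for background.
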